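\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\N}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
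\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $K$ be a number field that contains no CM field, for example a field with a real place.
We prove that every ideal of $K$ becomes principal in a cyclotomic extension of $K$, and that the same holds for ray classes of any modulus.
This was known for totally real fields and squarefree moduli.
For an arbitrary number field, we determine exactly which ideal classes become principal in a cyclotomic extension.
We also answer a question of Greither--Johnston on lifting residue classes to units in abelian extensions.
\end{abstract}

\title{Capitulation of ideal classes in cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K$ be a number field and let $\Cl(K)$ be its ideal class group.
A class is said to \emph{capitulate} in an extension $L$ of $K$ if its ideals become principal in $L$.
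By the principal ideal theorem of P.~Furtw\"angler, every class capitulates in the Hilbert class field.
It is much less clear what can be achieved with roots of unity alone:
\begin{enumerate}
\item[(I)] Which ideal classes of $K$ capitulate in $K(\mu_n)$ for some $n$?
\item[(II)] Can the generators be made to satisfy prescribed congruences?
\end{enumerate}

The study of (I) goes back to G.~Gras \cite{Gr97}.
M.~Kurihara \cite{Ku} proved that all classes capitulate when $K$ is totally real.
More generally, let $K/k$ be an extension of number fields in which some infinite place of $k$ splits completely.
Settling a conjecture of Gras, S.~Bosca \cite{Bo} showed that $\Cl(K)$ capitulates in $KF$ for some abelian extension $F/k$.

When $k=\Q$, Bosca's hypothesis says that $K$ is totally real.
Examples in \cite{Gr97} show that the hypothesis cannot simply be dropped, and it is described in \cite{Bo} as necessary.
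On the other hand, Gras \cite[\S1.2]{Gr23} observes that capitulation in $K(\mu_\ell)$ is frequent for fields that are not totally imaginary.
We begin with the case left open by these results.

\smallskip

\textbf{Question 1a.} If $K$ has both real and complex places, does $\Cl(K)$ capitulate in a cyclotomic extension?

\smallskip

For CM fields there is a familiar obstruction, which comes from the minus part of the class group.
A full answer to (I) has to say whether there are any others.

\smallskip

\textbf{Question 1b.} For arbitrary $K$, what is the kernel of $\Cl(K)\to\Cl(K\Q^{\ab})$?

\smallskip

In the direction of (II), J.-F.~Jaulent \cite{Ja} extended Bosca's theorem to ray class groups of squarefree modulus, under the same hypothesis at infinity.
For an arbitrary modulus $m$, C.~Greither--H.~Johnston \cite[Prop.~3.1]{GJ} proved that an integer of $K$ prime to $m$ is congruent mod $m$ to a unit in some finite extension $L/K$ unramified at the primes dividing $m$.
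They raise the following problem in \cite[\S3]{GJ}.

\smallskip

\textbf{Question 2.} Can $L/K$ always be chosen to be abelian?

\subsection{Our results and organization}
We show that Questions 1a and 2 have affirmative answers, and that the CM obstruction is the only one in Question 1b.
The precise statements are in Section~\ref{main}.
Sections~\ref{prelims} and \ref{primes} develop the tools, in the form needed for an arbitrary modulus.
As in \cite{Bo, Ja}, we make a class divisible by ramifying primes, prescribe the power residue symbols of units, and count ambiguous classes.
The new step is in Section~\ref{conjugation}, where we use two ramified primes, with very different ramification indices, to prove that the product of an ideal and its complex conjugate always capitulates.
In Section~\ref{proofs} we deduce the capitulation theorem and answer Question~2.
In Section~\ref{CM} we treat fields with CM subfields and answer Question~1b.
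Section~\ref{conductor} comments on a conjecture of Gras that we do not prove.

\section{The main theorem}\label{main}

For an integer $m\ge1$, let $K_m^\times$ be the group of totally positive $x\in K^\times$ with $x\equiv1\pmod m$.
Let $\Cl_m(K)$ be the group of fractional ideals prime to $m$, modulo the ideals generated by elements of $K_m^\times$.
For an infinite algebraic extension of $\Q$, we define $\Cl$ and $\Cl_m$ as direct limits over the subfields of finite degree.
We write $k^{\ab}_+$ for the maximal abelian extension of $k$ that is unramified at the infinite places.

\begin{theorem}\label{main theorem}
Let $K/k$ be an extension of number fields and let $m\ge1$.
Assume that at least one of the following conditions is satisfied:
\begin{enumerate}
\item[(A)] $K$ contains no CM field.
\item[(B)] $k$ has a complex place.
\end{enumerate}
Then there is a finite abelian extension $F/k$, unramified at the infinite places and at the primes dividing $m$, such that the map
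\[
\Cl_m(K)\longrightarrow\Cl_m(KF)
\]
is zero.
Under \textup{(A)}, we can take $F=kF_0$, where $F_0$ is a real abelian field of conductor prime to $m$.

If neither condition is satisfied, then $\Cl(Kk^{\ab}_+)\ne0$.
\end{theorem}

Condition (A) holds whenever $K$ has a real place, so the case $k=\Q$ answers Question~1a.
It also holds for many totally imaginary fields, such as the quartic ones with Galois group $A_4$ or $S_4$.
Bosca's hypothesis implies (A) or (B), so Theorem~\ref{main theorem} contains the capitulation theorems of \cite{Ku,Bo,Ja} quoted above.

\begin{remark}
Jaulent \cite{Ja} points out that, under Leopoldt's conjecture, the torsion in the inverse limit of the ray class groups mod $p^j$ of a totally real field never capitulates.
This is consistent with Theorem~\ref{main theorem}, where $F$ depends on the modulus.
\end{remark}

\begin{corollary}\label{units}
\begin{enumerate}
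\item[(a)] Let $K$ be any number field and let $u\in\OO_K$ be prime to $m$.
There are a finite abelian extension $L/K$, unramified at the primes dividing $m$, and a unit $\varepsilon\in\OO_L^\times$ with $\varepsilon\equiv u\pmod m$.
\item[(b)] Let $\Omega$ be an algebraic extension of $\Q^{\ab}_+$ that contains no CM field.
Then every finitely generated ideal of $\OO_\Omega$ is principal.
Moreover, if $a,b\in\OO_\Omega$ generate the unit ideal, then $a+b\OO_\Omega$ contains a unit.
\end{enumerate}
\end{corollary}

To answer Question 1b, let $\Q^{\cm}$ be the compositum of all CM fields.
It is the subfield of $\overline\Q$ fixed by all products of two complex conjugations, and a number field lies in it if and only if it is totally real or CM.
For a number field $K$, put $K_0=K\cap\Q^{\cm}$.
Condition (A) says that $K_0$ is totally real.

\begin{theorem}\label{kernel}
Let $K$ be a number field.
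\begin{enumerate}
\item[(a)] The norm map $\Cl(K\Q^{\ab})\to\Cl(K_0\Q^{\ab})$ is an isomorphism.
\item[(b)] Suppose that $K_0$ is a CM field with exactly $w$ roots of unity.
Let $\fa$ be an ideal of $K$ and let $\fb=\N_{K/K_0}\fa$.
Then $\fa$ becomes principal in $K(\mu_n)$ for some $n$ if and only if $(\fb/\bar\fb)^w$ has a generator $\xi\in K_0$ such that
\[
\xi\bar\xi=1\quad\text{and}\quad \xi^{1/w}\in K_0\Q^{\ab}.
\]
\item[(c)] If the class of $\fa$ has order prime to $w$, the condition in \textup{(b)} holds if and only if $\fb/\bar\fb$ is principal in $K_0$.
\end{enumerate}
\end{theorem}

The condition $\xi\bar\xi=1$ determines a generator up to a root of unity, so there are at most $w$ elements to test in (b).

\section{Preliminaries on class groups}\label{prelims}

We write class groups additively.
Let $H_m(K)$ be the class field of $\Cl_m(K)$, let $E_K$ be the unit group, and let $E_{K,m}=E_K\cap K_m^\times$.
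Let $\Omega_m$ be the union of the real abelian fields of conductor prime to $m$.
If $m\mid m'$, the map $\Cl_{m'}(K)\to\Cl_m(K)$ is onto and commutes with extension of ideals.
In proving that a class capitulates, we may therefore replace $m$ by a multiple.

\begin{lemma}\label{divisible}
If an algebraic field $\Omega$ contains $\Omega_m$, then $\Cl_m(\Omega)$ is divisible.
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be a number field, let $y\in\Cl_m(K)$, and let $p$ be a prime.
To divide $y$ by $p$, we may assume that its order is a power of $p$.
Since $[K(\mu_p):K]$ is prime to $p$, the Artin symbol of $y$ is trivial on $H_m(K)\cap K(\mu_p)$.
By Chebotarev's theorem, $y$ contains a prime $\fl$ of degree one lying over an odd prime $\ell\equiv1\pmod p$ with $\ell\nmid m\disc(K)$.

There is a field $F\subset\Omega_m$ of degree $p$ in which $\ell$ is totally ramified.
We take a subfield of $\Q(\mu_\ell)$, unless $p=2$ and $\ell\equiv3\pmod4$.
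In that case we take $\Q(\sqrt{\ell\ell'})$, where $\ell'\equiv3\pmod 4$ is another prime not dividing $m$.
Then $\fl$ is the $p$-th power of an ideal of $KF$.
\end{proof}

Once a prime $p$ is fixed, we write $A(K)$ for the Sylow $p$-subgroup of $\Cl_m(K)$, and $[\fa]\in A(K)$ for the $p$-component of the class of $\fa$.
Let $w$ be the number of roots of unity of $p$-power order in $K$.
We call $y\in A(K)$ \emph{good} if $y=wy_0$ for some $y_0\in A(K)$ whose Artin symbol is trivial on $H_m(K)\cap K(\mu_{p^\infty})$.

\begin{lemma}\label{good}
Suppose that $p\disc(K)$ divides $m$.
Every $y\in A(K)$ becomes good in $KF_0$ for some number field $F_0\subset\Omega_m$.
\end{lemma}

\begin{proof}
Let $f=[H_m(K)\cap K(\mu_{p^\infty}):K]$.
By Lemma~\ref{divisible}, there is a field $K'=KF_0$ with $F_0\subset\Omega_m$ such that $y=wfy'$ with $y'\in A(K')$.
Only primes dividing $m$ ramify in $K(\mu_{p^\infty})/\Q$, so this field is linearly disjoint from $F_0$.
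Therefore $K'$ also has exactly $w$ roots of unity of $p$-power order, and
\[
H_m(K')\cap K'(\mu_{p^\infty})=K'K_1\quad\text{with } K\subset K_1\subset K(\mu_{p^\infty}).
\]
At each prime dividing $m$, the extension $K'/K$ is unramified, so the local norm maps the units congruent to $1$ mod $m$ onto the units congruent to $1$ mod $m$.
By local class field theory, $K_1\subset H_m(K)$.
Hence $[K'K_1:K']$ divides $f$, and we can take $y_0=fy'$.
\end{proof}

For the rest of this section, $m>1$ and $L/K$ is a cyclic extension that is unramified at the infinite places and at the primes dividing $m$.
Let $G=\langle\sigma\rangle$ be its Galois group, let $e_\fp$ be the ramification index of $\fp$, and let $h=|\Cl_m(K)|$.
An ideal of $L$ is \emph{ambiguous} if it is fixed by $G$.
The next result is a known form of Chevalley's formula (compare \cite{Ja,LY}).
We include a proof because $m$ need not be squarefree.

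\begin{proposition}\label{chevalley}
The subgroup of $\Cl_m(L)$ formed by the classes of ambiguous ideals has order
\[
\frac{h\prod_\fp e_\fp}{[L:K]\,[E_{K,m}:\N_{L/K}E_{L,m}]}.
\]
\end{proposition}

\begin{proof}
We first check that $H^1(G,L_m^\times)=0$.
Since $L/K$ is unramified at $m$, there is a totally positive $t\in\OO_L$ whose trace is $1$ mod $m$.
If $z\in L_m^\times$ has norm $1$, then
\[
b=\sum_{i=0}^{|G|-1} z\,\sigma(z)\cdots\sigma^{i-1}(z)\,\sigma^i(t)
\]
lies in $L_m^\times$ and satisfies $z\sigma(b)=b$, as required.

Let $J_L$ be the group of ideals prime to $m$ and let $P_L$ be the image of $L_m^\times$ in it.
The sequence $1\to E_{L,m}\to L_m^\times\to P_L\to1$ now gives $P_L^G/P_K\simeq H^1(G,E_{L,m})$.
The group $E_{L,m}$ has finite index in $E_L$, so its Herbrand quotient is $1/[L:K]$; see \cite[Ch.~IX]{La}.
Thus
\[
[P_L^G:P_K]=[L:K]\,[E_{K,m}:\N_{L/K}E_{L,m}].
\]
Since $[J_L^G:P_K]=h\prod e_\fp$, the formula for $[J_L^G:P_L^G]$ follows.
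\end{proof}

In our application the group of ambiguous classes is large.
The following lemma bounds the order of particular elements of it.

\begin{lemma}\label{small order}
Let $\theta$ be a homomorphism from $K^\times$ to a finite abelian group that vanishes on $\N_{L/K}L^\times$.
Let $X$ be a group with $E_{K,m}\subset X\subset K_m^\times$, and suppose that for each $x\in X$ there is an ideal $\fA_x$ of $L$ with $x\OO_L=\fA_x^{[L:K]}$.
Then
\[
C=\frac{h\prod_\fp e_\fp}{[L:K]\,|\theta(X)|}
\]
is an integer, and it annihilates the class of $\fA_x$ in $\Cl_m(L)$ whenever $\theta(x)=0$.
\end{lemma}

\begin{proof}
Each $\fA_x$ is ambiguous and has norm $(x)$.
Let $f:X\to\Cl_m(L)$ be the homomorphism that sends $x$ to the class of $\fA_x$, and let
\[
X_0=\{x\in X\mid\theta(x)\in\theta(E_{K,m})\}.
\]
If $\fA_x=(z)$ with $z\in L_m^\times$, then $x/\N_{L/K}z\in E_{K,m}$.
So $\ker f\subset X_0$, and
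\[
|f(X)|=|f(X_0)|\cdot\frac{|\theta(X)|}{|\theta(E_{K,m})|}.
\]
The left side divides the number in Proposition~\ref{chevalley}, and $|\theta(E_{K,m})|$ divides the index $[E_{K,m}:\N_{L/K}E_{L,m}]$.
It follows that $C$ is an integer multiple of $|f(X_0)|$.
\end{proof}

\section{The choice of auxiliary primes}\label{primes}

Let $G_K$ be the absolute Galois group of $K$, and let $\chi:G_K\to(\Z/n\Z)^\times$ give the action on $\mu_n$.
Put $w_n=|\mu_n\cap K|$.
By considering the fixed points of $G_K$ on $\mu_n$, we see that
\begin{equation}\label{ideal}
\text{the elements }\chi(g)-1,\ g\in G_K,\text{ generate the ideal } w_n\Z/n\Z.
\end{equation}
We need a special case of Sah's lemma.

\begin{lemma}\label{sah}
Let $x\ne0$ lie in an abelian extension of $K$, and suppose that $gx/x\in\mu_n$ for all $g\in G_K$.
Then $x^{w_n}\in\mu_nK^\times$.
\end{lemma}

\begin{proof}
Put $f(g)=gx/x$.
Since $g$ and $g'$ commute on $x$, we have $f(g')^{\chi(g)-1}=g'f(g)/f(g)$.
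By \eqref{ideal}, there is a $\zeta\in\mu_n$ such that $f(g')^{w_n}=g'\zeta/\zeta$ for all $g'$.
Then $x^{w_n}/\zeta\in K$.
\end{proof}

\begin{proposition}\label{chebotarev}
Let $n$ be a power of $p$ and let $w$ be the number of roots of unity of $p$-power order in $K$.
Let $V\subset K^\times$ be a finitely generated group with $V\cap K^{\times n}=V^n$, and let $\varphi\in\Hom(V,\Z/n\Z)$.
Let $H/K$ be a finite abelian extension, and let $\gamma\in\Gal(H/K)$ be trivial on $H\cap K(\mu_n)$.
Then there are infinitely many primes $\fl$ of $K$ of degree one, lying over primes $\ell\equiv1\pmod n$, such that
\begin{enumerate}
\item[(a)] the Frobenius of $\fl$ in $H/K$ is $\gamma^w$,
\item[(b)] there is a surjection $\log_\ell:\mathbb F_\ell^\times\to\Z/n\Z$ with $\log_\ell(v\bmod\fl)=w^2\varphi(v)$ for all $v\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a generator $\zeta$ of $\mu_n$, and define
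\[
\kappa:G_{K(\mu_n)}\to\Hom(V,\Z/n\Z)\quad\text{by}\quad \sigma(v^{1/n})=\zeta^{\kappa(\sigma)(v)}v^{1/n}.
\]
By Kummer theory, the image of $\kappa$ consists of the homomorphisms that vanish on $V\cap K(\mu_n)^{\times n}$.
If $v$ is in this intersection, Lemma~\ref{sah} gives $v^w\in V\cap K^{\times n}=V^n$.
Therefore $w\varphi$ is in the image of $\kappa$.

For $g\in G_K$ we have $\kappa(g\sigma g^{-1}\sigma^{-1})=(\chi(g)-1)\kappa(\sigma)$.
By \eqref{ideal}, the image under $\kappa$ of the commutator subgroup of $G_K$ contains $w\cdot\operatorname{Image}(\kappa)$.
Lift $\gamma$ to $\sigma_0\in G_{K(\mu_n)}$, and choose $\rho$ in the commutator subgroup with $\kappa(\rho)=w(w\varphi-\kappa(\sigma_0))$.
Then $\sigma=\sigma_0^w\rho$ fixes $\mu_n$, acts on $H$ as $\gamma^w$, and satisfies $\kappa(\sigma)=w^2\varphi$.

By Chebotarev's theorem, infinitely many primes $\fl$ of degree one lie below a prime $\fP$ of $H(\mu_n,V^{1/n})$ with Frobenius $\sigma$.
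Define $\log_\ell$ by $x^{(\ell-1)/n}\equiv\zeta^{\log_\ell x}\pmod\fP$.
\end{proof}

\section{Complex conjugation}\label{conjugation}

This section is devoted to the following result.

\begin{theorem}\label{plus}
Let $K/\Q$ be a finite Galois extension, let $\tau\in\Gal(K/\Q)$ be a complex conjugation, and let $y\in\Cl_m(K)$.
Then $(1+\tau)y$ capitulates in $K\Omega_m$.
\end{theorem}

We may assume that the order of $y$ is a power of a prime $p$, and that $p\disc(K)$ divides $m$.
Lemma~\ref{good} lets us replace $K$ by a field $KF_0$ in which $y$ is good; this field is again Galois over $\Q$.
From now on we use only that $p\mid m$ and that $y=wy_0$ is good.
Throughout the section, divisibility of integers is understood in $\Z_p$.

Here is the idea.
We represent $y$ by a split prime $\fl$, and let $\ell$ ramify.
If $K$ is not totally real, it has too few units to bound the number of ambiguous classes.
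The relations among the primes above $\ell$ then depend on the power residue symbols of a generator of a power of $\fl$ at the conjugates of $\fl$.
These symbols are of the same kind as the spins of \cite{FIMR}, and Proposition~\ref{chebotarev} does not prescribe them.
We add a second prime $q$, with a much larger ramification index, so that they enter only as a $p$-adically small error.

\subsection*{The constants}
Let $\Delta=\Gal(K/\Q)$, $d=|\Delta|$, $h=|\Cl_m(K)|$, and $h_0=|\Cl_m(\Q)|$.
Let $I$ be the augmentation ideal of $\Z[\Delta]$, and put
\[
\nu=\sum_{g\in\Delta}g,\qquad a_0=d(1+\tau)-2\nu.
\]
For $a=\sum a_gg$, we write $x^a=\prod(gx)^{a_g}$, and similarly for ideals.

By the Dirichlet--Herbrand unit theorem, $\Q\oplus(\Q\otimes E_K)\simeq\Q[\Delta](1+\tau)$ as left $\Delta$-modules.
So $\Q\otimes E_K$ is isomorphic to the submodule of $\Q[\Delta](1+\tau)$ of augmentation zero, and this submodule contains $a_0$.
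Clearing denominators, we obtain a $\Delta$-homomorphism $\Phi:E_K\to\Z[\Delta]$, a unit $\eta\in E_{K,m}$, and an integer $c\ge1$ with
\[
\Phi(\eta)=ca_0.
\]
Put $b=whd$, and let $s$ be a power of $p$ divisible by $phb$.
Put
\[
C_0=h\,b^{d-1}\,d!\,(hsw^2)^d,
\]
and let $n$ be a power of $p$ such that
\begin{equation}\label{n}
C_0\,h\,h_0\,w^2c\,d\quad\text{divides}\quad n.
\end{equation}
All of these are fixed before the primes are chosen.

We need one more piece of notation.
Suppose that a rational prime $r$ splits completely in $K$, and that we have chosen a prime $\mathfrak r$ above it.
This gives an embedding $K\subset\Q_r$.
For a homomorphism $\lambda:\Q_r^\times\to\Z/e\Z$, put
\[
\lambda^\Delta(x)=\sum_{g\in\Delta}\lambda(g^{-1}x)\,g\in(\Z/e\Z)[\Delta]\qquad(x\in K^\times).
\]
Then $\lambda^\Delta(x^a)=a\lambda^\Delta(x)$, and the augmentation of $\lambda^\Delta(x)$ is $\lambda(\N_{K/\Q}x)$.
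If $\lambda$ is the valuation $v_r$ and $(x)=\mathfrak r^h$, then $\lambda^\Delta(x)=h$.

\subsection*{The first prime}
Since $y$ is good, Chebotarev's theorem gives an ideal $\fa$ in the class $y_0$ with $\N\fa\equiv1\pmod n$.
Write $\fa^h=(\alpha)$ with $\alpha\in K_m^\times$.
Choose a prime $q$, prime to $m$ and $\fa$, that splits completely in the field generated over $K$ by the $ns$-th roots of the units of $K$ and of the conjugates of $\alpha$.
In particular, $q\equiv1\pmod{ns}$.

Fix a prime $\fq\mid q$ of $K$ and a surjection $\log_q:\mathbb F_q^\times\to\Z/ns\Z$.
Extend $\log_q$ to $\Q_q^\times$ by $\log_q(q)=0$.
By construction,
\begin{equation}\label{logq}
\log_q^\Delta(\alpha)=0,\qquad \log_q^\Delta(u)=0\quad\text{for all }u\in E_K.
\end{equation}
Write $\fq^h=(x_\fq)$ with $x_\fq\in K_m^\times$, and let $S\in\Z[\Delta]$ be a lift of $\log_q^\Delta(x_\fq)$.

Let $\delta(t)$ be the determinant of right multiplication by $S-hsw^2t$ on $\Z[\Delta]$.
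This is a polynomial in $t$ of degree $d$ with leading coefficient $(-hsw^2)^d$, so
\[
\sum_{t=0}^d(-1)^{d-t}\binom dt\delta(t)=d!\,(-hsw^2)^d.
\]
Whatever $S$ may be, we can therefore fix $t\in\{0,\dots,d\}$ such that
\begin{equation}\label{delta}
\delta(t)\quad\text{divides}\quad d!\,(hsw^2)^d.
\end{equation}

\subsection*{The second prime}
Choose a positive integer $\beta\equiv1\pmod{mn}$, prime to $q$, with $\log_q\beta=1$.
Let $\gamma$ be the Artin symbol of $\beta\fa$ in $H=H_{mq}(K)$.
It is trivial on $H\cap K(\mu_n)$, since $\N(\beta\fa)\equiv1\pmod n$.

Let $V=E_K\times q^{\Z}$.
We have $V\cap K^{\times n}=V^n$, because $q$ is unramified in $K$.
Define $\varphi(q)=t$, and for $u\in E_K$ let $\varphi(u)$ be the coefficient of the identity in $\Phi(u)$.
Apply Proposition~\ref{chebotarev} to obtain $\fl$, with $\ell\nmid mq\disc(K)$.
Then $\ell$ splits completely in $K$.
Extend $\log_\ell$ to $\Q_\ell^\times$ by $\log_\ell(\ell)=0$.
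We have
\begin{equation}\label{logl}
\log_\ell(q)=w^2t,\qquad\log_\ell^\Delta(u)=w^2\Phi(u)\quad\text{for all }u\in E_K.
\end{equation}

Moreover, $\fl=z(\beta\fa)^w$ with $z\in K_{mq}^\times$.
In particular $[\fl]=y$, and $\fl^h$ is generated by
\[
x_\fl=z^h\beta^{wh}\alpha^w\in K_m^\times.
\]
From \eqref{logq} we obtain the first of the equalities
\begin{equation}\label{xl}
\log_q^\Delta(x_\fl)=wh\nu,\qquad h\log_q(\ell)=b.
\end{equation}
The second follows by taking augmentations, since $\N_{K/\Q}x_\fl=\ell^h$.

Let $S'\in\Z[\Delta]$ be a lift of $\log_\ell^\Delta(x_\fl)$.
We have no control over $S'$, but our choice of $s$ ensures that
\[
U=1-\frac sbS'\in1+ph\,\Z_p[\Delta].
\]
So $U$ is a unit of $\Z_p[\Delta]$, and it acts as the identity on $A(K)$.

\subsection*{Norm residue symbols}
The Dirichlet characters $\log_q$ and $\log_\ell$ are even, by \eqref{logq} and \eqref{logl} with $u=-1$.
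They cut out real cyclic fields $F_q$ and $F_\ell$, of degrees $ns$ and $n$.
Let $F\subset F_qF_\ell$ be the cyclic field of degree $ns$ cut out by
\[
\psi=\log_q+\,s\log_\ell:(\Z/q\ell\Z)^\times\longrightarrow\Z/ns\Z.
\]
Put $L=KF$ and $L'=KF_qF_\ell$.
Since $q$ and $\ell$ are unramified in $K$, we have $[L:K]=ns$, and $\Delta=\Gal(L'/F_qF_\ell)$ acts on $L$ and $L'$.
In $L/K$, the $d$ primes above $q$ have ramification index $ns$, the $d$ primes above $\ell$ have ramification index $n$, and no other place ramifies.
Write $\fl\OO_L=\fL^n$.

Consider the id\`ele class character of $\Q$ that restricts to $\psi$ on the unit id\`eles.
Since it vanishes on the principal id\`eles $q$ and $\ell$, its components at these primes are
\[
\psi_q=\log_q-\,s\log_\ell(q)\,v_q,\qquad\psi_\ell=s\log_\ell-\log_q(\ell)\,v_\ell.
\]
They vanish on local norms from $F$.
Hence $\theta=(\psi_q^\Delta,\psi_\ell^\Delta)$ vanishes on $\N_{L/K}L^\times$.
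By \eqref{logq}, \eqref{logl}, and \eqref{xl}, its values in $(\Z/ns\Z)[\Delta]^2$ are as follows.
We do not need the entry marked $*$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
x&\psi_q^\Delta(x)&\psi_\ell^\Delta(x)\\
\hline
u\in E_K&0&sw^2\Phi(u)\\
x_\fq&S-hsw^2t&*\\
x_\fl&wh\nu&sS'-b=-bU\\
\hline
\end{array}
\]

Let $X$ be the group generated by $E_{K,m}$ and the conjugates of $x_\fq$ and $x_\fl^s$.
Every element of $X$ generates the $ns$-th power of an ideal of $L$, so Lemma~\ref{small order} applies.

\begin{lemma}\label{bound}
The integer $C$ of Lemma~\ref{small order} divides $C_0$.
\end{lemma}

\begin{proof}
The projection of $\theta(X)$ to the first coordinate contains the left ideal generated by $S-hsw^2t$.
Its index in $(\Z/ns\Z)[\Delta]$ therefore divides $\delta(t)$.

For $a\in I$ we have $a\nu=0$, so
\begin{equation}\label{theta a}
\theta(x_\fl^{sa})=(0,\,-sb\,aU).
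\end{equation}
Right multiplication by $U$ is an automorphism of $\Z_p\otimes I$, which is a direct summand of $\Z_p[\Delta]$ of rank $d-1$.
So the elements \eqref{theta a} form a group of order $(n/\gcd(n,b))^{d-1}$ in the kernel of the projection.
Altogether, $(ns)^dn^{d-1}$ divides $|\theta(X)|\,\delta(t)\,b^{d-1}$.
Since
\[
C=\frac{h\,(ns)^d\,n^d}{ns\,|\theta(X)|},
\]
we find that $C$ divides $h\,\delta(t)\,b^{d-1}$.
Now use \eqref{delta}.
\end{proof}

\subsection*{Obtaining the relation}
Choose $a\in I$ congruent to $a_0U^{-1}$ modulo a power of $p$ that is a multiple of $n$ and annihilates $A(L)$.
Consider
\[
x=x_\fl^{sw^2ca}\,\eta^b\in X.
\]
By \eqref{theta a} and the first row of the table,
\[
\theta(x)=\bigl(0,\;sbw^2c\,(a_0-aU)\bigr)=0.
\]
We have $\fA_x=\fL^{hw^2ca}$.
Lemmas~\ref{small order} and \ref{bound} give
\begin{equation}\label{relation}
C_0\,hw^2c\,\bigl(d(1+\tau)-2\nu\bigr)U^{-1}[\fL]=0\quad\text{in }A(L).
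\end{equation}

To remove the term involving $\nu$, we pass to $L'$.
The $n$-th power of $\fL^\nu$ is $(\ell)$, so $\fL^\nu\OO_{L'}$ is extended from the prime of $F_\ell$ above $\ell$.
By Proposition~\ref{chevalley} for $F_\ell/\Q$, the class of this prime is annihilated by $h_0$.
Thus $h_0\nu[\fL]=0$ in $A(L')$.
Since $\nu$ is central, \eqref{relation} and \eqref{n} imply
\[
n(1+\tau)U^{-1}[\fL]=0\quad\text{in }A(L').
\]
But $n[\fL]$ is the image of $y$, and $U^{-1}y=y$.
So $(1+\tau)y$ capitulates in $L'\subset K\Omega_m$, which proves Theorem~\ref{plus}.\hfill$\square$

\section{Capitulation of ray classes}\label{proofs}

We now prove the existence of $F$ in Theorem~\ref{main theorem}.
In each case we show that a suitable direct limit of ray class groups has finite exponent.
It then vanishes by Lemma~\ref{divisible}, and the finite group $\Cl_m(K)$ capitulates at some finite level.

\subsection{Case (A)}
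Let $M$ be the Galois closure of $K/\Q$.
We may assume that $\disc(M)$ divides $m$, so that $\Delta=\Gal(M/\Q)$ is identified with $\Gal(M\Omega_m/\Omega_m)$.
Apply Theorem~\ref{plus} to the fields $MF_0$ with $F_0\subset\Omega_m$.
We find that every complex conjugation $\tau\in\Delta$ acts as $-1$ on $\Cl_m(M\Omega_m)$.
The normal subgroup $\Delta_0$ generated by the products of two complex conjugations therefore acts trivially.

Let $H=\Gal(M/K)$.
The fixed field of $H\Delta_0$ is $K_0$, which is totally real by (A).
So $\tau\in H\Delta_0$, and some element of $H$ acts as $-1$ on $\Cl_m(M\Omega_m)$.
The image of $\Cl_m(K\Omega_m)$ in this group is fixed by $H$, and is therefore annihilated by $2$.
Taking norms, we see that $2|H|$ annihilates $\Cl_m(K\Omega_m)$.
Hence $\Cl_m(K\Omega_m)=0$.

\subsection{Case (B)}
Here one ramified prime suffices for each good class.
The next proof is Bosca's argument \cite{Bo}, carried out with an arbitrary modulus.

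\begin{proposition}\label{complex}
Suppose that $K/k$ is Galois, that $k$ has a complex place, and that $p\mid m$.
Every good class $y\in A(K)$ capitulates in $KF$ for some cyclic extension $F/k$ that is unramified at the infinite places and at the primes dividing $m$.
\end{proposition}

\begin{proof}
Let $\Delta=\Gal(K/k)$, and define $d$, $h$, and $I$ as in Section~\ref{conjugation}.
A complex place of $k$ splits completely in $K$, so the Dirichlet--Herbrand theorem shows that $\Q\otimes I$ is a direct summand of $\Q\otimes E_K$.
Choose a $\Delta$-homomorphism $\Phi:E_K\to I$ such that $\Phi(E_{K,m})$ has finite index $c$ in $I$.
It vanishes on $E_k$, since $I^\Delta=0$.
Let $n$ be a power of $p$ that is divisible in $\Z_p$ by $hcw^{2d-2}$.

Apply Proposition~\ref{chebotarev} with $V=E_K$ and $H=H_m(K)$, taking $\gamma$ to be the Artin symbol of $y_0$ and $\varphi(u)$ to be the coefficient of the identity in $\Phi(u)$.
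We obtain a prime $\fl$ of degree one in the class $y$, with $\ell\nmid m\disc(K)$, such that
\[
\theta(u):=\sum_{g\in\Delta}\log_\ell(g^{-1}u\bmod\fl)\,g=w^2\Phi(u)\quad\text{in }(\Z/n\Z)[\Delta].
\]
The prime $\fp$ of $k$ below $\fl$ splits completely in $K$.
The character $\log_\ell$ of $(\OO_k/\fp)^\times$ vanishes on $E_k$, so it extends to a $\Q/\Z$-valued character of the ray class group of $k$ of modulus $\fp$, with no infinite part.
This gives a cyclic extension $F/k$ ramified only at $\fp$, with ramification index $n$.

Put $L=KF$.
The $d$ conjugates of $\fl$ have ramification index $n$ in $L/K$, and $n$ divides $[L:K]$.
The norm of a unit of $L$ is an $n$-th power modulo each of these primes, so it is in the kernel of $\theta$.
Also, $n^{d-1}$ divides $cw^{2d-2}|\theta(E_{K,m})|$.
By Proposition~\ref{chevalley}, the number of classes of ambiguous ideals divides $hcw^{2d-2}$ in $\Z_p$, and hence divides $n$ in $\Z_p$.
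Since $\fl\OO_L$ is the $n$-th power of an ambiguous ideal, $y$ capitulates in $L$.
\end{proof}

Now let $K/k$ be arbitrary, subject to (B), and let $M/k$ be its Galois closure.
Let $\Omega$ be the maximal abelian extension of $k$ that is unramified at the infinite places and at the primes dividing $m$.
It contains $\Omega_m$.
A class of prime power order in $\Cl_m(M\Omega)$ comes from a finite Galois extension of $k$ in $M\Omega$.
After replacing $m$ by a multiple, we can make this class good by Lemma~\ref{good}, and then make it capitulate in $M\Omega$ by Proposition~\ref{complex}.
So $\Cl_m(M\Omega)=0$.
Taking norms shows that $[M:K]$ annihilates $\Cl_m(K\Omega)$, which is therefore zero.

The last assertion of Theorem~\ref{main theorem} is proved in Section~\ref{obstruction}.

\subsection{Lifting units}
\begin{proof}[Proof of Corollary~\ref{units}]
(a) We may assume that $u\ne0$.
Take $k=K$ in Theorem~\ref{main theorem}.
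Either $K$ has a complex place and (B) holds, or $K$ is totally real and (A) holds.
In the resulting abelian extension $L$, the ideal $(u)$ has a generator $z\equiv1\pmod m$.
Take $\varepsilon=u/z$.

(b) Every number field $K\subset\Omega$ satisfies (A), so $\Cl(\Omega)=0$.
For the second statement we may assume that $b\ne0$.
Let $K=\Q(a,b)$ and $m=|\N_{K/\Q}b|$.
By the Chinese remainder theorem, there is a nonzero $u\in\OO_K$, prime to $m$, with $u\equiv a\pmod b$.
Now argue as in (a) with $k=\Q$, noting that $KF\subset\Omega$.
\end{proof}

\section{Comparing with the CM setting}\label{CM}

\subsection{Reduction to the CM subfield}
The Brauer group of every algebraic extension of $\Q^{\ab}$ is zero.
Consequently, the norm map is surjective on multiplicative groups in any finite Galois extension of such fields; see \cite[Ch.~II, \S\S3.1, 3.3]{Se}.

\begin{lemma}\label{coinvariants}
Let $\Omega$ be a finite extension of $\Q^{\ab}$, and let $\Omega'/\Omega$ be a finite Galois extension with group $H$.
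The norm induces an isomorphism from the coinvariants $\Cl(\Omega')_H$ to $\Cl(\Omega)$.
\end{lemma}

\begin{proof}
The image of the norm contains $|H|\Cl(\Omega)$, which is all of $\Cl(\Omega)$ by Lemma~\ref{divisible}.
Suppose that an ideal $\fA$ has principal norm.
A generator of this norm is the norm of an element of $\Omega'$, so after changing $\fA$ within its class we may assume that $\N\fA=(1)$.
This equality holds in some Galois extension of number fields with group $H$.
There, the exponents of $\fA$ at the primes above any given prime add up to zero.
So $\fA$ is a product of ideals $g\fP/\fP$ with $g\in H$, and its class vanishes in the coinvariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}(a)]
Let $M$ be the Galois closure of $K/\Q$ and let $\Omega'=M\Q^{\ab}$.
By Theorem~\ref{plus}, applied to the fields $M(\mu_n)$, every complex conjugation acts as $-1$ on $\Cl(\Omega')$.
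The products of two complex conjugations generate the finite group $\Gamma_0=\Gal(\Omega'/\Omega'\cap\Q^{\cm})$, which therefore acts trivially.

Let $H=\Gal(\Omega'/K\Q^{\ab})$.
Since $\Q^{\cm}$ is Galois over $\Q$ and contains $\Q^{\ab}$, the fixed field of $H\Gamma_0$ is
\[
K\Q^{\ab}\cap\Q^{\cm}=K_0\Q^{\ab}.
\]
Lemma~\ref{coinvariants} identifies the norm map in the theorem with the natural map $\Cl(\Omega')_H\to\Cl(\Omega')_{H\Gamma_0}$.
This is an isomorphism.
\end{proof}

\subsection{The obstruction}\label{obstruction}
The following is the standard argument for minus class groups; compare \cite[Prop.~13.26]{W}.

\begin{lemma}\label{minus}
Let $K_1$ be a CM field with exactly $w$ roots of unity, and let $\Omega\subset\Q^{\cm}$ be an abelian extension of $K_1$.
Suppose that $z\in\Omega^\times$ generates an ideal fixed by $\Gal(\Omega/K_1)$.
Then $(z/\bar z)^w=\zeta\xi$, where $\zeta$ is a root of unity and $\xi\in K_1$.
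\end{lemma}

\begin{proof}
Let $x=z/\bar z$.
Complex conjugation is central in $\Gal(\Q^{\cm}/\Q)$.
For $g\in\Gal(\Omega/K_1)$, the element $gx/x$ is therefore a unit all of whose absolute values are $1$, that is, a root of unity.
Only finitely many roots of unity occur, so Lemma~\ref{sah} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}(b) and (c)]
The fields $K$ and $K_0\Q^{\ab}$ are linearly disjoint over $K_0$, so the norm in part (a) sends $\fa$ to $\fb$.
We must decide when $\fb$ is principal in $K_0\Q^{\ab}$.

If $\fb=(z)$, write $(z/\bar z)^w=\zeta\xi$ as in Lemma~\ref{minus}.
Then $\xi$ generates $(\fb/\bar\fb)^w$, satisfies $\xi\bar\xi=1$, and is a $w$-th power in $K_0\Q^{\ab}$.

Conversely, given $\xi$, let $x=\xi^{1/w}$, and choose a multiple $n$ of $12$ with $x\in L=K_0(\mu_n)$.
Then $(x)=\fb/\bar\fb$ and $x\bar x=1$.
By Hilbert's Theorem 90, $x=z/\bar z$ with $z\in L$, so the ideal $z^{-1}\fb$ is fixed by complex conjugation.
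Let $L^+$ be the maximal real subfield of $L$.
Since $L=L^+(\mu_3)=L^+(\mu_4)$, no finite prime ramifies in $L/L^+$.
Hence $z^{-1}\fb$ is extended from $L^+$, and it becomes principal in $L^+\Q^{\ab}$ by Case (A).
This proves (b).

In (c), the class $y$ of $\fb$ has order prime to $w$, and in particular odd.
The condition in (b) gives $w(y-\bar y)=0$, so $y=\bar y$.
Conversely, if $y=\bar y$, then $2y=y+\bar y$ is extended from the maximal real subfield of $K_0$.
So $2y$ capitulates in $K_0\Q^{\ab}$, and then so does $y$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main theorem}]
Suppose that (A) and (B) both fail.
Then $k$ is totally real, and $K$ contains a CM field $K_1$, which we may assume contains $k$.
Let $w$ be the number of roots of unity in $K_1$, and let $e>w[K:K_1]$ be an integer.
Choose a prime $\ell\equiv1\pmod{2e}$ that splits completely in $K_1$, and let $F$ be the real subfield of $\Q(\mu_\ell)$ of degree $e$.
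A prime $\fp\mid\ell$ of $K_1$ becomes $\fP^e$ in $K_1F$, and $\fP\ne\bar\fP$.

Suppose that $\fP$ is principal in $Kk^{\ab}_+$.
Taking norms, we see that $\fP^j$ is principal in $K_1k^{\ab}_+$ for some $j$ with $1\le j\le[K:K_1]$.
By Lemma~\ref{minus}, the ideal $(\fP/\bar\fP)^{jw}$ is generated by an element of $K_1$.
This forces $e\mid jw$, which is impossible.
So $\Cl(Kk^{\ab}_+)\ne0$.
\end{proof}

\begin{Example}
Let $p\le19$ be an odd prime and let $K=\Q(\mu_p,a^{1/p})$, where $a\in\Q$ is not a $p$-th power.
The subfield $\Q(a^{1/p})$ is neither totally real nor CM, so $K_0=\Q(\mu_p)$.
This field has class number one.
By Theorem~\ref{kernel}, every ideal of $K$ becomes principal in a cyclotomic extension, for every $a$.
Nevertheless, $\Cl(K\Q^{\ab}_+)\ne0$ by Theorem~\ref{main theorem}, because new classes appear as one goes up.
\end{Example}

\section{Prime conductors}\label{conductor}

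Gras \cite[Conjecture~1.4]{Gr23} conjectures that the $p$-class group of a totally real field $K$ capitulates in $K(\mu_\ell)$ for infinitely many single primes $\ell$.
Our results do not give this.
Each good class uses two primes in Section~\ref{conjugation}, and further primes are used to divide classes.
Theorem~\ref{main theorem} does show that the weaker statement, with composite conductor, holds for every field without a CM subfield.
It would be interesting to know whether a single prime suffices in this generality.

\end{document}
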